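\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\BN}{\mathbb N}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\SF}{\mathsf f}
\newcommand{\SH}{\mathsf h}
\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\xra}{\xrightarrow}
\newcommand{\shift}{\mathsf{\Sigma}}
\newcommand{\dcat}[1]{\mathsf D(#1)}
\newcommand{\thickn}[1]{\mathsf{thick}^{#1}_R(k)}
\newcommand{\level}[1]{\operatorname{level}^k_R(#1)}
\newcommand{\lol}{\ell\hspace{-1pt}\ell_R\,}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\edim}{edim}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\rank}{rank}
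\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\injcx}{inj\,cx}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{chunk}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\begin{document}

\title[Loewy lengths over complete intersections]
{Loewy lengths over complete intersections\\ via localization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the lower bound, in terms of codimension and
complexity, on the level of a complex over a complete intersection local ring,
and hence on the Loewy lengths of its homology. The bound is obtained by
inverting polynomials in the operators that act on Tate's resolution of the
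residue field. The same resolution is used to compare Betti numbers with Bass
numbers.
\end{abstract}

\maketitle

\section*{Introduction}

Over a complete intersection local ring $(R,\fm,k)$, a complex whose free
resolution grows slowly cannot have small homology. For a complex $M$ with
$\HH(M)$ finitely generated and nonzero, this is expressed by the inequalities
\[
\sum_{n\in\BZ}\lol\HH_n(M)\ \ge\ \level M\ \ge\ \codim R-\cx_RM+1\,.
\]
Here $\lol$ stands for Loewy length, the level counts the steps needed to build
$M$ from $k$, and the complexity $\cx_RM$ records the growth of the Betti
numbers of $M$. The purpose of this paper is to give an elementary and
self-contained proof.

The bound is due to Avramov, Buchweitz, Iyengar, and Miller
\cite[11.3]{ABIM}. Avramov and Iyengar \cite[9.1]{AI} obtained it by a direct
passage to exterior algebras, and Briggs, Grifo, and Pollitz \cite{BGP} proved
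related bounds over arbitrary local rings. The arguments in \cite{ABIM,AI} rest
on versions for DG (differential graded) modules of the
Bernstein-Gelfand-Gelfand correspondence and of the New Intersection Theorem.

The work closest to ours is that of Kekkou, Letz, and Stephan \cite{KLS}, who
recover results of \cite{ABIM,BGP} without that correspondence. In a
triangulated category with a central ring action, they show that a nonzero
object built from the Koszul object on a regular sequence of length $t$ has
level greater than $t$. To reach the inequality above from there one needs a
central action of cohomology operators on the derived category of $R$, a
regular sequence of operators of length $\codim R-\cx_RM$, and a proof that $M$
is built from its Koszul object. Such a sequence is supplied by the finite
generation of cohomology and the dimension theory of graded modules.

The proof below needs none of these ingredients. Tate's resolution of $k$
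carries evident operators $\chi_1,\dots,\chi_c$, where $c=\codim R$. We pick a
maximal subset of these variables that acts freely on some element of
$\Ext_R(M,k)$. A count of monomials shows that it has at most $\cx_RM$ members.
Each one of the remaining variables defines a localization that kills the
cohomology of $M$, by maximality, and is injective on that of $k$. The Ghost
Lemma converts each such localization into one step in the level of $M$.

Applying the Ghost Lemma to a tower of mapping cones is an established
technique. It is used by Bergh, Iyengar, Krause, and Oppermann
\cite[\S\S3--4]{BIKO} with Koszul objects, and towers of local cohomology
functors appear in \cite{KLS}. Independent sets of variables are a classical
means of measuring dimension; see \cite{KW}. The simplification comes from
building the tower directly from such a set.

Section~\ref{sec:levels} contains two standard lemmas on levels, and
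Section~\ref{sec:tate} recalls Tate's resolution; proofs are included. The key
step is taken in Section~\ref{sec:localizations}, and the theorem is deduced in
Section~\ref{sec:loewy}. Section~\ref{sec:injective} is not needed for that
theorem. There the same resolution yields the other principal result on
complete intersections in \cite{AI}, which compares complexity and injective
complexity.

\section{Levels}
\label{sec:levels}

Throughout the paper $(R,\fm,k)$ is a commutative noetherian local ring. The
derived category of a ring, or of a DG algebra, $A$ is written $\dcat A$, and
its shift is written $\shift$. The \emph{Loewy length} of an $R$-module $H$ is
$\lol H=\inf\{l\in\BN\mid\fm^lH=0\}$.

\begin{chunk}
\label{ch:levels}
Put $\thickn0=\{0\}$, and let $\thickn1$ consist of the retracts in $\dcat R$ of
finite direct sums of shifts of $k$. For $n\ge2$, let $\thickn n$ consist of the
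retracts of those $X$ that fit into an exact triangle
\begin{equation}
\label{eq:triangle}
X'\to X\to X''\to\shift X'
\quad\text{with $X'\in\thickn{n-1}$ and $X''\in\thickn1$}\,.
\end{equation}
As in \cite[2.3]{ABIM}, set $\level M=\inf\{n\in\BN\mid M\in\thickn n\}$.
\end{chunk}

A contravariant additive functor $\SH$ from $\dcat R$ to graded abelian groups
is \emph{cohomological} if $\SH(X'')\to\SH(X)\to\SH(X')$ is exact for every
exact triangle $X'\to X\to X''\to\shift X'$. The following statement is the
Ghost Lemma. It goes back to Kelly \cite{Ke}; for the form used here see
Rouquier \cite[4.11]{Rq}.

\begin{lemma}
\label{lem:ghost}
Let $\SH_n\xra{\pi_n}\cdots\xra{\pi_2}\SH_1\xra{\pi_1}\SH_0$ be natural
transformations of cohomological functors. If each $\pi_i$ vanishes on all
shifts of $k$, then $\pi_1\cdots\pi_n$ vanishes on $\thickn n$.
\end{lemma}

\begin{proof}
Vanishing of a natural transformation passes to finite direct sums and to
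retracts. This settles the cases $n\le1$, and for $n\ge2$ it leaves us with an
object $X$ as in \eqref{eq:triangle}. Given $v\in\SH_n(X)$, set
$w=\pi_2\cdots\pi_n(v)$. By induction $w$ maps to zero in $\SH_1(X')$, so it
comes from $\SH_1(X'')$. As $\pi_1$ vanishes on $X''$, one gets $\pi_1(w)=0$.
\end{proof}

The next lemma is also known; compare \cite[6.2]{ABIM}.

\begin{lemma}
\label{lem:loewy}
When $\HH(M)$ is finitely generated and nonzero, one has
\[
\Ext_R(M,k)\ne0
\quad\text{and}\quad
\level M\le\sum_{n\in\BZ}\lol\HH_n(M)\,.
\]
\end{lemma}

\begin{proof}
Let $i$ be the least integer for which $H=\HH_i(M)$ is nonzero. Truncation gives
a morphism $M\to\shift^iH$ in $\dcat R$ inducing the identity on $H$. Compose it
with the projection onto $\shift^i(H/\fm H)$ and form an exact triangle
\[
M'\to M\to\shift^i(H/\fm H)\to\shift M'\,.
\]
Its third term is a finite direct sum of copies of $\shift^ik$. The second
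morphism is nonzero in homology by Nakayama's Lemma, whence
$\Ext_R(M,k)\ne0$.

For the inequality we may assume that the sum is a finite number $l$. The
homology exact sequence gives $\HH_i(M')\cong\fm H$ and
$\HH_n(M')\cong\HH_n(M)$ for $n\ne i$, so the corresponding sum for $M'$ is
$l-1$. Thus $M'$ lies in $\thickn{l-1}$, trivially if $l=1$ and by induction
otherwise. It follows that $M$ lies in $\thickn l$.
\end{proof}

\section{Tate resolutions}
\label{sec:tate}

From here on $R$ is complete intersection. Its completion thus has the form
\[
\widehat R=Q/(f_1,\dots,f_c)\,,
\]
where $(Q,\fq,k)$ is a regular local ring and $f_1,\dots,f_c$ is a regular
sequence in $\fq^2$. The ideal $\fq$ is minimally generated by elements
$q_1,\dots,q_e$ with $e=\edim R$, and $c$ equals $e-\dim R=\codim R$. We set
\[
P=R[\chi_1,\dots,\chi_c]
\quad\text{and}\quad
S=P/\fm P=k[\chi_1,\dots,\chi_c]\,,
\]
with indeterminates of cohomological degree $2$, and regard $P$ as a DG algebra
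with zero differential.

\begin{construction}
\label{con:tate}
Let $K$ be the Koszul complex over $\widehat R$, with exterior variables
$x_1,\dots,x_e$ and $\dd(x_i)=q_i$. Write $f_j=\sum_ib_{ij}q_i$ with
$b_{ij}\in\fq$. The elements $z_j=\sum_ib_{ij}x_i$ are cycles in $\fm K_1$.

For $a\in\BN^c$ set $\|a\|=a_1+\dots+a_c$, and let $y^{(a)}$ be a symbol of
homological degree $2\|a\|$. Put $y^{(a)}=0$ for $a\in\BZ^c\setminus\BN^c$, and
let $\eps_1,\dots,\eps_c$ be the standard basis of $\BZ^c$. The formulas
\[
T=\bigoplus_{a\in\BN^c}Ky^{(a)}
\quad\text{and}\quad
\dd(wy^{(a)})=\dd(w)y^{(a)}+\sum_{j=1}^cz_jw\,y^{(a-\eps_j)}
\]
define a complex of free $\widehat R$-modules with $\dd(T)\subseteq\fm T$.
Setting $\chi_j(wy^{(a)})=wy^{(a-\eps_j)}$ one obtains commuting chain maps,
which make $T$ a DG $P$-module.
\end{construction}

The maps $\chi_j$ are an instance of the operators of Gulliksen \cite{Gu}. The
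following theorem is due to Tate \cite[Theorem~4]{Ta}.

\begin{chunk}
\label{ch:tate}
The complex $T$ is a free resolution of $k$ over $\widehat R$.

Indeed, for $c=0$ it is the Koszul complex on the $Q$-regular sequence
$q_1,\dots,q_e$. For $c\ge1$, let $T'$ be the corresponding complex over
$Q/(f_1,\dots,f_{c-1})$, which resolves $k$ by induction. Set $G=T'/f_cT'$. The
element $f_c$ is regular on $T'$ and is the boundary of $\sum_ib_{ic}x_i$, so
the classes of $1$ and $z_c$ form a $k$-basis of $\HH(G)$. The exact sequence
\[
0\to G\to T\xra{\ \chi_c\ }\shift^2T\to0
\]
gives $\HH_0(T)=k$, and its connecting map $\HH_0(T)\to\HH_1(G)$ sends $[1]$ to
$[z_c]$, so is bijective. Hence $\HH_1(T)=0=\HH_2(T)$, and
$\HH_n(T)\cong\HH_{n-2}(T)$ for $n\ge3$.
\end{chunk}

\begin{lemma}
\label{lem:functor}
There is a contravariant exact functor $\SF$ from $\dcat R$ to $\dcat P$ such
that $\HH(\SF X)=\Ext_R(X,k)$ as graded $R$-modules for all $X$, and the
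$P$-module $\HH(\SF k)$ is a direct sum of $2^e$ shifts of $S$.
\end{lemma}

\begin{proof}
Let $E$ be an injective hull of $k$ over $R$. Each $T_n$ is flat over $R$, so by
\ref{ch:tate} the DG $P$-module $I=\Hom_R(T,E)$ is an injective resolution of
$\Hom_R(k,E)\cong k$ over $R$. Set $\SF=\Hom_R(-,I)$.

By adjunction $\SF k$ is the graded $k$-dual of $T/\fm T$, which has zero
differential. Let $w$ range over the monomials in $x_1,\dots,x_e$ that form the
standard basis of $K$. The elements $wy^{(a)}$ form a basis of $T/\fm T$, and
the dual basis satisfies
\[
(wy^{(a)})^*=\chi_1^{a_1}\cdots\chi_c^{a_c}\,(wy^{(0)})^*\,.
\]
Thus the elements $(wy^{(0)})^*$ form a basis of $\HH(\SF k)$ over $S$.
\end{proof}

In particular, $\Ext_R(X,k)$ is a graded $P$-module. It is annihilated by $\fm$,
and so is a graded $S$-module.

\section{Localizations}
\label{sec:localizations}

In this section levels are bounded from below by inverting polynomials in some
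of the variables $\chi_j$. No finiteness condition is imposed on complexes.

\begin{chunk}
\label{ch:sets}
For $J\subseteq\{1,\dots,c\}$ write $\chi_J$ for the family $(\chi_j)_{j\in J}$.
Let $U_J$ be the set of homogeneous polynomials in $R[\chi_J]$ whose image in
$k[\chi_J]$ is nonzero. It is multiplicatively closed, and $U_\varnothing$
consists of the units of $R$.

A graded $S$-module $N$ satisfies $U_J^{-1}N\ne0$ precisely when some
homogeneous element of $N$ has zero annihilator in $k[\chi_J]$.
\end{chunk}

\begin{proposition}
\label{prop:key}
Let $M$ be a complex of $R$-modules and set $N=\Ext_R(M,k)$. If
$J\subseteq\{1,\dots,c\}$ is maximal among the subsets with $U_J^{-1}N\ne0$,
then
\[
\level M\ge c-\card J+1\,.
\]
\end{proposition}

\begin{proof}
Renumber the variables so that $J=\{t+1,\dots,c\}$. Set $U_0=U_J$, and set
$U_i=U_{J\cup\{i\}}$ for $1\le i\le t$. Starting from the functor $\SF$ of
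Lemma~\ref{lem:functor}, define
\[
\SF_0X=U_0^{-1}\SF X
\quad\text{and}\quad
\SF_iX=\SF_{i-1}X\otimes_P\shift^{-1}\cone(P\to U_i^{-1}P)\,.
\]
Since localization is exact, these operations preserve quasi-isomorphisms. They
thus define exact functors, and $\SH_i(X)=\HH(\SF_iX)$ is cohomological. The
mapping cones give natural exact sequences of graded $P$-modules
\begin{equation}
\label{eq:les}
0\to\shift^{-1}\Coker\lambda_i\to\SH_i(X)\xra{\ \pi_i\ }\SH_{i-1}(X)
\xra{\ \lambda_i\ }U_i^{-1}\SH_{i-1}(X)\,,
\end{equation}
where $\lambda_i$ is the localization map. We claim that for $1\le i\le t$:
\begin{enumerate}
\item $\pi_i$ is bijective when $X=M$;
\item $\pi_i$ is zero when $X$ is a shift of $k$.
\end{enumerate}
As $\SH_0(M)=U_0^{-1}N$ is nonzero, (1) implies that $\pi_1\cdots\pi_t$ does not
vanish on $M$. By (2) and Lemma~\ref{lem:ghost} one then has
$M\notin\thickn t$, which is the assertion.

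(1) By induction $\SH_{i-1}(M)$ is isomorphic to $U_0^{-1}N$. The maximality of
$J$ gives $U_i^{-1}N=0$, so both ends of \eqref{eq:les} vanish.

(2) Set $L=U_0^{-1}k[\chi_J]$. Its nonzero homogeneous elements are invertible,
so every graded $L$-module is free. The ring $A_i=L[\chi_i]$ is a domain in
which the elements of $U_i$ have nonzero images, so there is an exact sequence
\begin{equation}
\label{eq:onevariable}
0\to A_i\to U_i^{-1}A_i\to D_i\to0\,.
\end{equation}
For $0\le i\le t$ consider the graded $P$-module
\[
W_i=D_1\otimes_L\cdots\otimes_LD_i\otimes_LA_{i+1}\otimes_L\cdots\otimes_LA_t\,.
\]
The set $U_i$ acts on $W_{i-1}$ through the factor $A_i$. Tensoring
\eqref{eq:onevariable} over $L$ with the other factors, one sees that
$W_{i-1}\to U_i^{-1}W_{i-1}$ is injective with cokernel $W_i$.

Now let $X$ be a shift of $k$. By Lemma~\ref{lem:functor}, the module $\SH_0(X)$
is a direct sum of shifts of $U_0^{-1}S=W_0$. If $\SH_{i-1}(X)$ is a direct sum
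of shifts of $W_{i-1}$, then $\lambda_i$ is injective. In that case
\eqref{eq:les} shows that $\pi_i$ is zero and that $\SH_i(X)$ is a direct sum of
shifts of $W_i$. Induction on $i$ completes the proof.
\end{proof}

\section{Loewy lengths}
\label{sec:loewy}

It remains to compare the size of the set $J$ in Proposition~\ref{prop:key} with
the growth of Betti numbers.

\begin{chunk}
\label{ch:complexity}
When $\HH(M)$ is finitely generated, its \emph{Betti numbers} and \emph{Bass
numbers} are, respectively,
\[
\beta_n=\rank_k\Ext^n_R(M,k)
\quad\text{and}\quad
\mu_n=\rank_k\Ext^n_R(k,M)\,.
\]
The \emph{complexity} $\cx_RM$ is the infimum of those $d\in\BN$ for which
$\beta_n=O(n^{d-1})$ as $n\to\infty$. The \emph{injective complexity}
$\injcx_RM$ is defined likewise from $(\mu_n)$.
\end{chunk}

The following result is \cite[9.1]{AI}.

\begin{theorem}
\label{thm:main}
Over a complete intersection local ring $(R,\fm,k)$, every complex $M$ whose
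homology is finitely generated and nonzero satisfies
\[
\sum_{n\in\BZ}\lol\HH_n(M)\ge\level M\ge\codim R-\cx_RM+1\,.
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem:loewy} gives the first inequality, and shows that
$N=\Ext_R(M,k)$ is nonzero. As $U_\varnothing^{-1}N=N$, there is a subset $J$
maximal with $U_J^{-1}N\ne0$. Set $d=\card J$. In view of
Proposition~\ref{prop:key}, it suffices to prove $d\le\cx_RM$, and we may assume
$d\ge1$.

By \ref{ch:sets}, for some $m$ there is an element of $\Ext^m_R(M,k)$ whose
multiples by the monomials in $\chi_J$ are linearly independent over $k$. Hence
\[
\beta_{m+2n}\ge\binom{n+d-1}{d-1}\quad\text{for all } n\ge0\,.
\]
The right hand side is a polynomial in $n$ of degree $d-1$, so $\cx_RM\ge d$.
\end{proof}

\begin{remark}
Both inequalities are equalities for $R=k[s_1,\dots,s_c]/(s_1^2,\dots,s_c^2)$
and $M=R/(s_1,\dots,s_d)$, where $0\le d\le c$; see \cite[9.2]{AI}. For group
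algebras of elementary abelian groups, the bound on Loewy lengths originates in
the work of Carlsson \cite{Ca} and of Allday, Baumgartner, and Puppe; see
\cite[4.6.42]{AP}.
\end{remark}

\section{Injective complexities}
\label{sec:injective}

In this last section Betti numbers and Bass numbers are compared by means of
finite self-dual subcomplexes of $T$. These are analogous to the Poincar\'e
duality complexes of Benson and Carlson \cite{BC}. Neither the numbers in
question nor the codimension change when $R$ and $M$ are replaced by
$\widehat R$ and $\widehat R\otimes_RM$, so we take $R$ to be complete.

\begin{construction}
\label{con:box}
Fix $n\ge1$. For $0\le j\le c$, let $T^j$ be the sum of those $Ky^{(a)}$ with
$a_1,\dots,a_j<n$. These are subcomplexes of $T=T^0$, and there are degreewise
split exact sequences
\begin{equation}
\label{eq:box}
0\to T^j\to T^{j-1}\xra{\ \chi_j^n\ }\shift^{2n}T^{j-1}\to0\,.
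\end{equation}
The complex $B=T^c$ is finite free, and agrees with $T$ in degrees less than
$2n$.
\end{construction}

\begin{lemma}
\label{lem:dual}
For $s=e+2c(n-1)$ one has $B\cong\shift^s\Hom_R(B,R)$.
\end{lemma}

\begin{proof}
Let $\tau\colon K\to R$ extract the coefficient of $x_1\cdots x_e$, and set
$\nu=(n-1,\dots,n-1)$. For homogeneous elements $u=wy^{(a)}$ and
$u'=w'y^{(a')}$ of $B$ put
\[
\langle u,u'\rangle=
\begin{cases}
(-1)^{\|a\|}\tau(ww')&\text{if } a+a'=\nu\,;\\
0&\text{otherwise}\,.
\end{cases}
\]
This defines perfect pairings $B_i\times B_{s-i}\to R$. It remains to check that
\[
\langle\dd u,u'\rangle+(-1)^{|w|}\langle u,\dd u'\rangle=0\,,
\]
where $|w|$ is the degree of $w$. If $a+a'=\nu$, then the left hand side is
$\pm\tau\dd(ww')$, which vanishes because $K_{e+1}=0$. If $a+a'=\nu+\eps_j$, then
$a_j$ and $a'_j$ are positive, and the left hand side is
\[
(-1)^{\|a\|-1}\tau(z_jww')+(-1)^{\|a\|+|w|}\tau(wz_jw')=0\,.
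\]
In all other cases both summands are zero.
\end{proof}

The relations below form \cite[6.7]{AI}. They are originally due, from left to
right, to Avramov \cite[5.3]{Av}, Gulliksen \cite[4.2]{Gu}, and Tate
\cite[Theorem~6]{Ta}.

\begin{theorem}
\label{thm:cx}
Over a complete intersection local ring $(R,\fm,k)$, every complex $M$ with
finitely generated homology satisfies
\[
\injcx_RM=\cx_RM\le\cx_Rk=\codim R\,.
\]
\end{theorem}

\begin{proof}
We may assume $M_i=0$ for $|i|>r$. The space $\Ext^m_R(M,k)$ is dual to
$\Tor^R_m(k,M)$, so \ref{ch:tate} gives
\[
\beta_m=\length\HH_m(T\otimes_RM)
\quad\text{and}\quad
\mu_m=\length\HH^m(\Hom_R(T,M))\,.
\]
Both numbers are zero for $m<-r$.

Lemma~\ref{lem:functor} yields $\cx_Rk=c$. Filtering $T$ by $\|a\|$, one gets
\[
\beta_m\le\sum_{a\in\BN^c}\length\HH_{m-2\|a\|}(K\otimes_RM)\,.
\]
The module $\HH(K\otimes_RM)$ is finitely generated and annihilated by $\fm$, so
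it has finite length. Thus $\cx_RM\le c$ holds.

Take $n\ge r+2$ and let $B$ be as in Construction~\ref{con:box}. The homology
exact sequences obtained from \eqref{eq:box} give, for every $m$, inequalities
\begin{align*}
\length\HH_m(B\otimes_RM)&\le\sum_{j=0}^c\binom cj\beta_{m-j(2n-1)}\,;\\
\length\HH^m(\Hom_R(B,M))&\le\sum_{j=0}^c\binom cj\mu_{m-j(2n-1)}\,.
\end{align*}
As $B$ agrees with $T$ in degrees up to $n+r+1$, the first equality in each row
below holds; the second one comes from Lemma~\ref{lem:dual}:
\begin{align*}
\mu_n&=\length\HH^n(\Hom_R(B,M))=\length\HH_{s-n}(B\otimes_RM)\,;\\
\beta_n&=\length\HH_n(B\otimes_RM)=\length\HH^{s-n}(\Hom_R(B,M))\,.
\end{align*}
Substituting $m=s-n$ and $j=c-i$ in the inequalities, one obtains
\[
\mu_n\le\sum_{i=0}^c\binom ci\beta_{(2i-1)n+e-c-i}
\quad\text{and}\quad
\beta_n\le\sum_{i=0}^c\binom ci\mu_{(2i-1)n+e-c-i}\,.
\]
The terms with $i=0$ vanish for $n\gg0$, and every other subscript is a linear
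function of $n$ with positive slope. For each $d\in\BN$ it follows that
$\beta_n=O(n^{d-1})$ is equivalent to $\mu_n=O(n^{d-1})$; that is,
$\cx_RM=\injcx_RM$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP}
C.~Allday, V.~Puppe,
\textit{Cohomological methods in transformation groups},
Cambridge Stud. Adv. Math. \textbf{32}, Cambridge Univ. Press, Cambridge, 1993.

\bibitem{Av}
L.~L.~Avramov,
\textit{Modules of finite virtual projective dimension},
Invent. Math. \textbf{96} (1989), 71--101.

\bibitem{ABIM}
L.~L.~Avramov, R.-O.~Buchweitz, S.~B.~Iyengar, C.~Miller,
\textit{Homology of perfect complexes},
Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{AI}
L.~L.~Avramov, S.~B.~Iyengar,
\textit{Cohomology over complete intersections via exterior algebras},
Triangulated categories, London Math. Soc. Lecture Note Ser. \textbf{375},
Cambridge Univ. Press, Cambridge, 2010; 52--75.

\bibitem{BC}
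D.~J.~Benson, J.~F.~Carlson,
\textit{Projective resolutions and Poincar\'e duality complexes},
Trans. Amer. Math. Soc. \textbf{342} (1994), 447--488.

\bibitem{BIKO}
P.~A.~Bergh, S.~B.~Iyengar, H.~Krause, S.~Oppermann,
\textit{Dimensions of triangulated categories via Koszul objects},
Math. Z. \textbf{265} (2010), 849--864.

\bibitem{BGP}
B.~Briggs, E.~Grifo, J.~Pollitz,
\textit{Bounds on cohomological support varieties},
Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024); arXiv:2210.15574.

\bibitem{Ca}
G.~Carlsson,
\textit{On the homology of finite free $(\BZ/2)^n$-complexes},
Invent. Math. \textbf{74} (1983), 139--147.

\bibitem{Gu}
T.~H.~Gulliksen,
\textit{A change of ring theorem with applications to Poincar\'e series and
intersection multiplicity},
Math. Scand. \textbf{34} (1974), 167--183.

\bibitem{KLS}
A.~Kekkou, J.~C.~Letz, M.~Stephan,
\textit{Regular sequences for triangulated categories},
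preprint, 2025; arXiv:2509.09941.

\bibitem{Ke}
G.~M.~Kelly,
\textit{Chain maps inducing zero homology maps},
Proc. Cambridge Philos. Soc. \textbf{61} (1965), 847--854.

\bibitem{KW}
H.~Kredel, V.~Weispfenning,
\textit{Computing dimension and independent sets for polynomial ideals},
J. Symbolic Comput. \textbf{6} (1988), 231--247.

\bibitem{Rq}
R.~Rouquier,
\textit{Dimensions of triangulated categories},
J. K-Theory \textbf{1} (2008), 193--256.

\bibitem{Ta}
J.~Tate,
\textit{Homology of noetherian rings and local rings},
Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
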